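\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Optimal distinct elements and low moments on sliding windows\\ with high probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a sliding window, the distinct elements problem asks for a $(1+\eps)$-approximation to the number of different items among the last $n$ updates of a stream. In 2018 Braverman, Grigorescu, Lang, Woodruff and Zhou solved it with constant success probability in $\Oh(\eps^{-2}\log n\log\eps^{-1}\log\log n+\eps^{-1}\log^2 n)$ bits, and proved a lower bound of $\Omega(\eps^{-2}\log n+\eps^{-1}\log^2 n)$ bits.

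We close this gap, and we do so for general failure probability $\delta$. The space complexity is
\[
\Theta\Big(\frac{\log\delta^{-1}}{\eps^2}\log n+\frac{1}{\eps}\log^2 n\Big)
\]
bits. In particular, the cost of confidence leaves the second term untouched. The same tight bound holds for the moment $F_p$ for every fixed $0<p<1$, where the previous upper bound was $\tilde{\Oh}(\eps^{-2}\log^3 n)$.

We also determine the cost of \emph{strong tracking}, in which all answers along a stream of length $m\ge n^{1+\Omega(1)}$ must be correct together. It is $\Theta(\eps^{-2}\log(m/\delta)\log n)$ bits. The lower bounds apply when $\eps$ is below a small constant and the coefficient of $\log n$ is at most $n^{1-\Omega(1)}$.
\end{abstract}

\section{Introduction}

Many statistics of a data stream are of interest only for its recent part. In the \emph{sliding window} model we read updates $x^{(1)},x^{(2)},\ldots\in\{1,\ldots,n\}$, and a query concerns only the last $n$ of them. We study the number of distinct elements in this window. Keeping the window in memory answers every query exactly, at a cost of $\Oh(n\log n)$ bits. We ask how much memory is needed for a $(1+\eps)$-approximation that may fail with probability $\delta$.

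When nothing expires, the answer is known. Following the work of Flajolet and Martin \cite{FM85}, Kane, Nelson and Woodruff \cite{KNW10} reached the optimal $\Oh(\eps^{-2}+\log n)$ bits for constant $\delta$. B\l asiok \cite{Bla18} extended this to $\Oh(\eps^{-2}\log\delta^{-1}+\log n)$ bits, which matches the lower bound of Jayram and Woodruff \cite{JW13}. So for this problem, taking the median of $\log\delta^{-1}$ independent copies is wasteful. For the second moment, by contrast, the median is optimal \cite{SWZ26}.

The sliding window model is due to Datar, Gionis, Indyk and Motwani \cite{DGIM02}. They showed that counting the ones in a window of bits takes $\Theta(\eps^{-1}\log^2 n)$ bits, and they adapted the Flajolet--Martin sketch by attaching timestamps to it. Gibbons and Tirthapura \cite{GT02} counted distinct elements in $\Oh(\eps^{-2}\log\delta^{-1}\log^2 n)$ bits. The smooth histograms of Braverman and Ostrovsky \cite{BO07} keep $\Oh(\eps^{-1}\log n)$ ordinary sketches. With the sketch of \cite{Bla18}, they give $\Oh(\eps^{-3}\log^2 n)$ bits for polynomially small $\delta$.

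The closest earlier work is by Braverman, Grigorescu, Lang, Woodruff and Zhou \cite{BGLWZ18}. For constant $\delta$ they proved the bounds
\[
\Oh\Big(\frac{1}{\eps^2}\log n\,\log\frac1\eps\,\log\log n+\frac1\eps\log^2 n\Big)
\qquad\text{and}\qquad
\Omega\Big(\frac{1}{\eps^2}\log n+\frac1\eps\log^2 n\Big).
\]
To our knowledge, it has remained open whether either extra factor is necessary, and how the space depends on $\delta$.

\paragraph{Frequency moments.}
The number of distinct elements is the case $p=0$ of the moment $F_p=\sum_{x:f_x>0}f_x^p$, where $f_x$ counts the occurrences of $x$ in the window. Improving on \cite{BO07}, Woodruff and Zhou \cite{WZ21} estimated $F_p$ for $0<p\le2$ in $\tilde{\Oh}(\eps^{-2}\log^3 n)$ bits. Here $\tilde{\Oh}$ hides powers of $\log\eps^{-1}$ and $\log\log n$. Feng, Swartworth and Woodruff \cite{FSW25} obtained bounds that are tight up to such factors for $1<p\le 2$. We are not aware of a corresponding result for $0<p<1$.

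\paragraph{Continuous monitoring.}
A window is usually queried again and again. An algorithm provides \emph{strong tracking} on streams of length $m$ if, with probability $1-\delta$, all of its $m$ answers are accurate. Without expiration, strong tracking of distinct elements costs only $\Oh(\eps^{-2}\log\log n)$ additional bits \cite{Bla18}. That saving over a union bound uses the fact that the count never decreases, which is false on a window.

\paragraph{Our contribution.}
We estimate the number of distinct elements in a window using
\[
\Oh(\eps^{-2}\log\delta^{-1}\log n+\eps^{-1}\log^2 n)
\]
bits, and we prove a matching lower bound. For constant $\delta$ this removes both extra factors from the algorithm of \cite{BGLWZ18}. The window length may be chosen at query time, and no random oracle is used.

The same space suffices for $\sum_x g(f_x)$ whenever $g$ is a Bernstein function, such as $f^p$ or $\log(1+f)$. It is again optimal for $F_p$, for each fixed $p<1$. For strong tracking on streams of length $m\ge n^{1+\Omega(1)}$, we show that a union bound applied to our algorithm is optimal.

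Our starting point is the way \cite{Bla18} avoids paying for a long word in every estimator. The long word is stored once. Each estimator keeps only a description relative to it, and these descriptions take $\Oh(1)$ bits on average, although a few of them are long. In \cite{Bla18} the long word is a median of counters, and the descriptions are deviations from it, which are naturally short. For us the long words are timestamps, and the natural descriptions all take $\log\eps^{-1}$ bits. The main step is to make most of them short without losing accuracy.

Our results concern space, and we have not optimized time. For distinct elements an update takes time $\poly(\eps^{-1},\log\delta^{-1},\log n)$. For general $g$, the direct implementation tosses $\poly(n)$ coins per update.

\section{Notation}

We write $[m]=\{1,\ldots,m\}$, and $\log$ is the logarithm to base $2$. The expression $a=(1\pm\eps)b$ means $|a-b|\le\eps b$. We always take $\eps\le1/2$ and $\delta\le1/3$.

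A query at time $t$ names a length $w\in[n]$. Its \emph{window} consists of the last $\min(w,t)$ updates. For a function $g$ with $g(0)=0$ we put $G=\sum_x g(f_x)$. An algorithm \emph{estimates} $G$ if, for every fixed stream and query, it returns $(1\pm\eps)G$ with probability at least $1-\delta$. We assume $\eps^{-2}\log\delta^{-1}\le n$, since otherwise our space bound allows storing the window. A universe of size $\poly(n)$ would change only the constants.

Our upper bounds hold in the worst case, and they count the workspace and all stored random bits. Our lower bounds hold even when $w=n$ is fixed and the algorithm has a clock and a random oracle for free.

It is convenient to allow several arrivals at once. In a \emph{timed stream} over $[N]$, time advances in ticks, and each tick brings a finite, possibly empty, list of elements of $[N]$. The window of length $w$ consists of the arrivals in the last $w$ ticks. The \emph{age} of an arrival is the number of ticks that have passed since its own. We use only windows with $w\le N$, so ages can be capped at $N$ and stored in $\Oh(\log N)$ bits.

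\begin{definition}\label{def:bernstein}
For $\pi\in[0,1]$ and an integer $f\ge0$, let $b_\pi(f)=\sum_{i=0}^{f-1}(1-\pi)^i$, with $0^0=1$. Thus $\pi b_\pi(f)=1-(1-\pi)^f$. A (normalized) \emph{Bernstein function} is a function $g(f)=\int b_\pi(f)\,d\mu(\pi)$, where $\mu$ is a probability measure on $[0,1]$.
\end{definition}

Such a function has $g(0)=0$ and $g(1)=1$, and its increments are nonnegative and nonincreasing. The point mass at $\pi=1$ gives $g(f)=\one[f>0]$. For $0<p<1$, substituting $\pi=1-e^{-s}$ in
\[
f^p=\frac{p}{\Gamma(1-p)}\int_0^\infty(1-e^{-fs})\,s^{-1-p}\,ds
\]
shows that $f^p$ is a Bernstein function.

\section{Overview of our approach}

\subsection{Distinct elements with high probability}

Section~\ref{sec:distinct} proves the following theorem. The ordinary sliding window problem is the case of one arrival per tick.

\begin{theorem}\label{thm:distinct}
There is an algorithm for timed streams over $[N]$ that uses $\Oh(\eps^{-2}\log\delta^{-1}\log N+\eps^{-1}\log^2N)$ bits and has the following guarantee. Given $w\le N$ at query time, it returns a $(1\pm\eps)$-approximation to the number of distinct elements in the window, with probability at least $1-\delta$.
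\end{theorem}

The outer layer follows \cite{KNW10}. We subsample the universe at each of the rates $1,\frac12,\frac14,\ldots$, and hash each sample into $B=\Theta(\eps^{-2}\log\delta^{-1})$ cells. At the right rate, a constant fraction of the cells is touched during the window. Knowing this fraction to within $\Oh(\eps)$ determines the answer.

The difficulty is to know which cells were touched recently. A timestamp in every cell costs $B\log N$ bits per rate. One can instead share $\Oh(1/\eps)$ timestamps and let every cell point to one of them, in the spirit of \cite{BGLWZ18}. The pointers then cost $B\log\eps^{-1}$ bits. We need $\Oh(B)$ bits, and Section~\ref{sec:overview-cells} explains how to get there.

Unlike in \cite{Bla18}, randomness is not a bottleneck. The space bound has room for an $\Oh(B)$-wise independent hash function, so we do not need the sampler constructed there.

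\subsection{Frequency moments}

In Section~\ref{sec:moments} we extend the algorithm to all Bernstein functions.

\begin{theorem}\label{thm:moments}
For every Bernstein function $g$, the sum $G$ can be estimated using $\Oh(\eps^{-2}\log\delta^{-1}\log n+\eps^{-1}\log^2n)$ bits. The implied constant is absolute. The space includes a precomputed table that depends only on $g,n,\eps$ and $\delta$.
\end{theorem}

We use Cohen's reduction from such sums to distinct counting \cite{Coh17}; see also \cite{PW25}. If every occurrence of $x$ emits a marked copy of $x$ with probability $\pi$, then this copy appears in the window with probability $\pi b_\pi(f_x)$. Using many marks, with suitable values of $\pi$, gives a timed stream whose number of distinct elements is proportional to $G$. The marks enlarge the universe only polynomially.

\subsection{Lower bounds}

Section~\ref{sec:lower} shows that both terms are necessary.

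\begin{theorem}\label{thm:lower}
Fix $p\in[0,1)$ and $\gamma\in(0,1)$, and let $\eps_0=(2-2^p)/128$. Let $g$ be a Bernstein function with $g(f)\le f^p$ for all $f\ge1$. Suppose that $n$ is large enough in terms of $p$ and $\gamma$, that $\eps\le\eps_0$, and that $\eps^{-2}\log\delta^{-1}\le n^{1-\gamma}$. Then every algorithm estimating $G$ on the window of length $n$ uses
\[
\Omega_{p,\gamma}\big(\eps^{-2}\log\delta^{-1}\log n+\eps^{-1}\log^2n\big)\quad\text{bits.}
\]
\end{theorem}

For $p=0$ and constant $\delta$ this is the bound of \cite{BGLWZ18}. As in that paper and in \cite{DGIM02}, we place $\Omega(\log n)$ instances of geometrically decreasing size in the stream. Appending copies of a filler element makes the large instances expire, and this exposes any chosen one. For the first term, an instance combines the majority encoding of Jayram, Kumar and Sivakumar \cite{JKS08} with an alphabet of size about $1/\delta$, as in \cite{JW13}. For the second term, it hides $\Omega(1/\eps)$ timestamps.

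\subsection{Strong tracking}

In Section~\ref{sec:tracking} we combine the two bounds to settle the tracking problem.

\begin{theorem}\label{thm:tracking}
Let $p,\gamma,g,n$ and $\eps$ be as in Theorem~\ref{thm:lower}. Suppose that $m\ge n^{1+\gamma}$ and $\eps^{-2}\log(m/\delta)\le n^{1-\gamma}$. Then strong tracking of $G$, on the window of length $n$ and for streams of length at most $m$, has space complexity $\Theta_{p,\gamma}(\eps^{-2}\log(m/\delta)\log n)$.
\end{theorem}

The lower bound uses the multi-round argument of \cite{Bla18}. An algorithm that survives many independent rounds must be very reliable in one of them. Without expiration there is room for only $\Oh(\log n)$ rounds, because each has to outweigh its predecessors. A window discards old rounds by itself, and so we can play $\Omega(m/n)$ of them.

\subsection{Counting cells with short pointers}\label{sec:overview-cells}

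The main construction is in Section~\ref{sec:cells}. We choose nested random sets $[B]=V_0\supseteq V_1\supseteq\cdots$, each about half the size of the previous one. At depth $d$ we keep $\Oh(4^d)$ timestamps, and only the cells in $V_d$ point to them. A pointer at depth $d$ has $\Oh(d+1)$ bits, so all pointers together take $\sum_d\Oh((d+1)2^{-d}B)=\Oh(B)$ bits. We stop when $4^d$ is about $1/\eps$.

Depth $d$ locates the start of the window to within $\Oh(4^{-d}B)$ cells. We begin with the rough count from depth $0$. We then use the sample $V_d$ to estimate the correction from depth $d-1$ to depth $d$. This correction involves $\Oh(4^{-d}B)$ cells sampled at rate $2^{-d}$, so its standard deviation is $\Oh(2^{-d/2}\sqrt B)$. These errors add up to $\Oh(\sqrt B)$. Estimating small corrections from small samples is the principle behind multilevel Monte Carlo \cite{Gil08} and the difference estimators of \cite{WZ21}. Here it determines how many bits each cell gets.

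The timestamps we keep depend on the random sets and on the whole history of the stream. Two observations make this harmless. First, the timestamps obey a deterministic invariant, so only the order of the cells at query time enters the analysis. No union bound over the past is needed. Second, a maximal inequality covers all positions that the timestamps could take in this order.

\section{Distinct elements with high probability}\label{sec:distinct}

We derive Theorem~\ref{thm:distinct} from the following lemma, which is proved in Section~\ref{sec:cells}. The tail bounds that we use are collected in the appendix.

\begin{lemma}\label{lem:cells}
There is an absolute constant $C_0$ with the following property. Let $\alpha=4^{-D}$ for an integer $D\ge1$, and let $B\le N$ be a power of two with $B\ge C_0\alpha^{-2}\log\delta^{-1}$. There is a data structure for timed streams over $[B]$ that uses $\Oh(B+\alpha^{-1}\log N)$ bits. On a query $w\le N$ whose window contains $A$ distinct cells, it returns numbers $\tilde A$ and $\hat A$ such that
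\begin{enumerate}
\item $A-B/32\le\tilde A\le A$ always, and
\item $|\hat A-A|\le\alpha B$ with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

Let $\alpha$ be the largest power of $1/4$ that is at most $\eps/128$. Let $B$ be the smallest power of two that is at least $C\alpha^{-2}\log\delta^{-1}$, for a large constant $C$. Write $F$ for the number of distinct elements in the window.

\paragraph{Small counts.}
We store the $B$ most recently seen distinct elements, with the ages of their last arrivals. This takes $\Oh(B\log N)$ bits. If $B\ge N$, or if fewer than $B$ of the stored elements lie in the window, then we read off $F$ exactly. Otherwise we learn that $F\ge B$. From now on we assume $B<N$ and $F\ge B$.

\paragraph{Large counts.}
Let $K=\lceil\log N\rceil$, and let $q$ be the smallest even integer that is at least $\ln(80/\delta)$. We store two independent hash functions with uniform values: a $q$-wise independent $\varphi:[N]\to\{0,1\}^K$, and a $3B$-wise independent $h:[N]\to[B]$. Random polynomials over $\mathbb F_{2^K}$ provide both in $\Oh(B\log N)$ bits.

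An element $x$ is \emph{sampled at level} $k\in\{0,\ldots,K\}$ if the first $k$ bits of $\varphi(x)$ are zero. For each level we run the structure of Lemma~\ref{lem:cells}, with failure probability $\delta/5$ and its own randomness. It sees every tick, and it receives $h(x)$ for every arrival $x$ sampled at that level. The total space is
\[
(K+1)\cdot\Oh(B+\alpha^{-1}\log N)+\Oh(B\log N),
\]
as claimed in the theorem.

Let $A_k$ be the number of cells touched at level $k$ during the window, and let $\tilde A_k,\hat A_k$ be the two answers of that level. We find the smallest $k$ with $\tilde A_k\le B/2$ and return
\begin{equation}\label{eq:output}
\hat F=-2^kB\ln\big(1-\hat A_k/B\big),
\end{equation}
computed to relative precision $\eps/4$. If this is undefined, we return $0$. For the analysis, put $\lambda_k=2^{-k}F/B$.

\begin{lemma}\label{lem:occupancy}
If $\lambda_k\le2$, then $|A_k/B-(1-e^{-\lambda_k})|\le3\alpha$ with probability at least $1-\delta/5$.
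\end{lemma}

\begin{proof}
Let $Y$ be the number of distinct elements of the window that are sampled at level $k$. Its mean is $\lambda_kB\le2B$. For large $C$ we have $q\le B$ and $\alpha^2B\ge3e^2q$. So Fact~\ref{fac:br} gives
\[
\P(|Y-\lambda_kB|\ge\alpha B)\le8\Big(\frac{3q}{\alpha^2B}\Big)^{q/2}\le8e^{-q}\le\delta/10.
\]

Fix $\varphi$ outside this event. Then $Y\le3B$, so $h$ is fully independent on the sampled elements. By Fact~\ref{fac:mcd}, $A_k$ is within $\alpha B$ of its mean $B(1-(1-1/B)^Y)$, except with probability $2e^{-2\alpha^2B/3}\le\delta/10$.

We have $0\le e^{-Y/B}-(1-1/B)^Y\le Y/(2B^2)\le\alpha$. Also $|e^{-Y/B}-e^{-\lambda_k}|\le\alpha$. Adding the three errors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Since $F\ge B$, there is a level $j\ge0$ with $\lambda_j\in[1,2)$. Since $2^j\le N/B\le2^K/4$, we have $j+2\le K$. Apply Lemma~\ref{lem:occupancy} to the levels $j,j+1,j+2$. Apply the second part of Lemma~\ref{lem:cells} to the levels $j+1,j+2$, whose inputs are fixed once $\varphi$ and $h$ are. With probability at least $1-\delta$, all five conclusions hold.

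The samples are nested, so $A_k$ is nonincreasing in $k$. Recall that $\alpha\le1/256$. For every $k\le j$,
\[
\tilde A_k/B\ge A_j/B-1/32\ge1-e^{-1}-3\alpha-1/32>1/2.
\]
On the other hand, $\tilde A_{j+2}/B\le1-e^{-1/2}+3\alpha<1/2$. The selected level $k$ is therefore $j+1$ or $j+2$, and $\lambda_k\in[1/4,1)$.

At this level, $1-\hat A_k/B$ and $e^{-\lambda_k}$ differ by at most $4\alpha$, and both exceed $1/4$. Their natural logarithms then differ by at most $16\alpha\le64\alpha\lambda_k\le\eps\lambda_k/2$. As $F=2^kB\lambda_k$, the value in \eqref{eq:output} is $(1\pm\eps/2)F$. After rounding it is $(1\pm\eps)F$.
\end{proof}

\section{Frequency moments}\label{sec:moments}

To prove Theorem~\ref{thm:moments}, we first replace the measure $\mu$ of Definition~\ref{def:bernstein} by one with small support. Let $\beta$ be the largest power of two that is at most $\eps/10$, and let $\pi_0$ be the largest power of two that is at most $\beta/n$. Define
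\[
\Pi=\{2^{-j}(1+i\beta):\ j\ge0,\ 0\le i<1/\beta\}\cap[\pi_0,1],
\]
where $i$ and $j$ are integers. Then $|\Pi|=\Oh(\eps^{-1}\log n)$. For $\pi\in[0,1]$, let $\bar\pi$ be the smallest element of $\Pi$ that is at least $\pi$.

\begin{lemma}\label{lem:round}
For all $\pi\in[0,1]$ and $0\le f\le n$ we have $(1-\beta)b_\pi(f)\le b_{\bar\pi}(f)\le b_\pi(f)$.
\end{lemma}

\begin{proof}
As functions of $\pi$, the quantity $b_\pi(f)$ is nonincreasing and $\pi b_\pi(f)$ is nondecreasing. The first fact gives the upper bound. If $\pi\ge\pi_0$, then $\bar\pi\le(1+\beta)\pi$, and the second fact gives $b_{\bar\pi}(f)\ge b_\pi(f)/(1+\beta)$. If $\pi<\pi_0$, then $b_{\bar\pi}(f)\ge f(1-\pi_0)^n\ge(1-\beta)f\ge(1-\beta)b_\pi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $\bar\mu$ be the distribution of $\bar\pi$ when $\pi\sim\mu$. Put
\[
\Lambda=\big\lceil|\Pi|/\beta+6\beta^{-2}\ln(4/\delta)\big\rceil,
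\qquad
J_\pi=\lceil\Lambda\bar\mu(\pi)/\pi\rceil\quad\text{for }\pi\in\Pi.
\]
The numbers $J_\pi$ are at most $\poly(n)$. They form the table, which takes $\Oh(\eps^{-1}\log^2n)$ bits.

Each update $x$ becomes one tick of a timed stream. For every $\pi\in\Pi$ and $j\in[J_\pi]$, this tick contains the element $(x,\pi,j)$ with probability $\pi$. We use fresh independent coins, and none of them has to be stored. The new universe has size $N=n\sum_\pi J_\pi$, which lies between $n$ and $\poly(n)$. We run the algorithm of Theorem~\ref{thm:distinct} on this stream with parameters $\beta$ and $\delta/2$, and divide its answer by $\Lambda$. The space is as claimed.

Fix a nonempty window, and let $X$ be the number of distinct triples emitted during it. Then $X$ is a sum of independent indicators, and
\[
\E X=\sum_x\sum_{\pi\in\Pi}J_\pi\,\pi b_\pi(f_x).
\]
For $f\ge1$ we have $\pi b_\pi(f)\le1\le g(f)$. Lemma~\ref{lem:round} therefore gives
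\[
(1-\beta)\Lambda g(f)\le\sum_{\pi\in\Pi}J_\pi\,\pi b_\pi(f)\le\Lambda g(f)+|\Pi|\le(1+\beta)\Lambda g(f).
\]
Hence $\E X=(1\pm\beta)\Lambda G$, and in particular $\E X\ge\Lambda/2$. By Fact~\ref{fac:chernoff}, $X=(1\pm\beta)\E X$ except with probability $2e^{-\beta^2\Lambda/6}\le\delta/2$.

Conditionally on the emitted stream, the algorithm returns $(1\pm\beta)X$ except with probability $\delta/2$. The three relative errors of $\beta\le\eps/10$ combine to less than $\eps$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section $p,\gamma,g$ and $\eps_0$ are as in Theorem~\ref{thm:lower}, and $n$ is large. Implied constants may depend on $p$ and $\gamma$. We reserve one element $\star\in[n]$ as a filler. We treat the two terms of the bound separately.

\subsection{The cost of confidence}

We state this bound for a fixed input distribution, which is the form needed in Section~\ref{sec:tracking}.

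\begin{lemma}\label{lem:confidence}
Let $\eps\le\eps_0$, $\delta\le2^{-10}$ and $\eps^{-2}\log\delta^{-1}\le n^{1-\gamma}$. There is a distribution $\mathcal D_\delta$ on pairs $(\sigma,\tau)$ of strings over $[n]$, with $|\sigma|$ fixed and $n\le|\sigma|+|\tau|\le2n$, that has the following property.

Suppose Alice sends an $S$-bit function of $\sigma$ to Bob, who holds $\tau$. Suppose Bob then deterministically outputs a $(1\pm\eps)$-approximation to the value of $G$ on the last $n$ symbols of $\sigma\tau$, with probability at least $1-\delta$ over $\mathcal D_\delta$. Then $S=\Omega(\eps^{-2}\log\delta^{-1}\log n)$.
\end{lemma}

\begin{proof}
Let $\Delta=2-g(2)\ge2-2^p$, and let $\nu$ be the largest odd integer smaller than $((2-2^p)/(64\eps))^2$. Then $\nu=\Theta(\eps^{-2})$. Put
\[
Q=\lfloor1/(4\delta)\rfloor,\qquad
M=\lceil128\,\nu\ln\delta^{-1}\rceil,\qquad
\mathcal K=\{k\ge0:\ n^p\le2^kM\le n/16\}.
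\]
Since $M\le n^{1-\gamma}$, there are $|\mathcal K|=\Omega(\log n)$ scales.

For $k\in\mathcal K$ and $y\in\{\pm1\}^M$, let $E_k(y)$ be the string that lists the $2^kM$ tuples $(k,j,l,y_l)$, for $j\in[2^k]$ and $l\in[M]$. There are at most $n/4$ possible tuples over all scales. We identify them with elements of $[n]\setminus\{\star\}$.

\emph{The distribution.} For $k\in\mathcal K$, $i\in[\nu]$ and $a\in[Q]$, draw uniform symbols $z_{k,i}\in[Q]$ and uniform vectors $\xi_{k,i,a}\in\{\pm1\}^M$, all independently. Let $y_k$ be the coordinatewise majority of the $\nu$ vectors $\xi_{k,i,z_{k,i}}$, $i\in[\nu]$. The string $\sigma$ is the concatenation of the strings $E_k(y_k)$, in decreasing order of $k$.

Next draw an independent uniform triple $(k,i,a)$. The string $\tau$ is $E_k(\xi_{k,i,a})$ followed by copies of $\star$. Their number is chosen so that the last $n$ symbols of $\sigma\tau$ begin exactly with $E_k(y_k)$.

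\emph{What an answer reveals.} The window contains $s_k\le3\cdot2^kM$ updates other than $\star$, and $s_k$ depends only on $k$. Let $H$ be the number of coordinates in which $y_k$ and $\xi_{k,i,a}$ agree. For each $j\in[2^k]$, an agreement replaces two elements of frequency one by a single element of frequency two. Thus
\[
G=s_k+g(n-s_k)-\Delta2^kH,
\qquad
G\le3\cdot2^kM+n^p\le4\cdot2^kM.
\]
A correct answer therefore determines $H$ to within $4\eps M/\Delta<M/(16\sqrt\nu)$.

Condition on the symbols $z$ and on the triple. The $M$ agreements are then independent. If $a\ne z_{k,i}$, each has probability $\frac12$. If $a=z_{k,i}$, each has probability
\[
\frac12+\frac12\binom{\nu-1}{(\nu-1)/2}2^{-(\nu-1)}\ge\frac12+\frac1{4\sqrt\nu}.
\]
By Fact~\ref{fac:mcd}, a deviation of $H$ by $M/(16\sqrt\nu)$ in a given direction has probability at most $e^{-M/(128\nu)}\le\delta$. So comparing the estimate of $H$ with $M/2+M/(8\sqrt\nu)$ decides whether $a=z_{k,i}$. The error probability, averaged over the triple, is at most $2\delta$.

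\emph{Decoding.} Given Alice's message and all the vectors $\xi$, we can run Bob on every triple. Testing all $a\in[Q]$ recovers $z_{k,i}$. The error probability, averaged over $(k,i)$, is at most $2\delta Q\le\frac12$. By Fano's inequality, the entropy of $z$ given the message and $\xi$ is at most $|\mathcal K|\nu(1+\frac12\log Q)$. Given $\xi$ alone it is $|\mathcal K|\nu\log Q$. Hence
\[
S\ge|\mathcal K|\,\nu\,\big(\tfrac12\log Q-1\big).
\]
As $Q\ge256$, this is $\Omega(\eps^{-2}\log\delta^{-1}\log n)$.
\end{proof}

\subsection{The cost of timestamps}

The second term comes from the one-way lower bound for comparing two integers \cite{MNSW98}, applied to many timestamps at once.

\begin{lemma}\label{lem:timestamps}
Let $n^{-1/2}\le\eps\le\eps_0$. An algorithm that estimates $G$ on the window of length $n$ with failure probability $1/3$ uses $\Omega(\eps^{-1}\log^2n)$ bits.
\end{lemma}

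\begin{proof}
Let $\nu=\lfloor1/(40\eps)\rfloor$ and $p'=\max(p,\frac12)$. Let $Z$ be the largest power of two that is at most $n^{(1-p')/2}$. Consider the scales $k\ge0$ with $n^p\le2^k\nu\le n/(4Z)$. There are $\Omega(\log n)$ of them, because $\max(n^p,\nu)\le n^{p'}$.

The stream begins with $\nu$ slots for each scale, with the scales in decreasing order. Slot $(k,i)$ consists of $Z$ segments of length $2^k$, numbered $0,\ldots,Z-1$. One segment, with an independent uniform index $z_{k,i}$, holds $2^k$ elements that occur nowhere else. All other positions hold $\star$. This prefix has length at most $n/2$.

Given $(k,i)$ and an index $y$, append copies of $\star$ until the window begins with segment $y$ of slot $(k,i)$. Let $s$ be the number of non-filler updates in the later slots, which depends only on $(k,i)$. The window contains $s$ non-filler updates if $z_{k,i}<y$, and $s+2^k$ otherwise. Note that $s+2^k\le2\cdot2^k\nu\le n/2$.

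With $s'$ non-filler updates we have $G=s'+g(n-s')$. For $f\ge n/2$,
\[
g(f+1)-g(f)\le g(f)/f\le(n/2)^{p-1}\le\tfrac12.
\]
So the two possible values of $G$ differ by at least $2^k/2$. Both are at most $3\cdot2^k\nu$, so a correct answer is off by at most $\frac3{40}2^k$. It therefore decides whether $z_{k,i}\ge y$.

Given some leading bits of $z_{k,i}$, one such comparison determines the next bit. The memory state after the prefix, together with the algorithm's coins, thus predicts every bit of $z$ from the preceding bits with probability at least $2/3$. By Fano's inequality, each bit contributes at least $1-H_2(1/3)>0$ to the chain rule for the information that this state has about $z$. Here $H_2$ is the binary entropy function. The number of bits is $\Omega(\log n)\cdot\nu\cdot\log Z=\Omega(\eps^{-1}\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The hypotheses imply $\eps\ge n^{-1/2}$, so Lemma~\ref{lem:timestamps} gives the second term.

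For the first term, the median of a constant number of copies has failure probability at most $\delta'=\min(\delta,2^{-10})$. For large $n$, Lemma~\ref{lem:confidence} applies to $\delta'$ with $\gamma/2$ in place of $\gamma$. Fix the coins so that the error under $\mathcal D_{\delta'}$ is at most $\delta'$. The memory state after $\sigma$ then serves as Alice's message.
\end{proof}

\section{Strong tracking}\label{sec:tracking}

\begin{proof}[Proof of Theorem~\ref{thm:tracking}]
For the upper bound, apply Theorem~\ref{thm:moments} with failure probability $\delta/m$ and take a union bound. The term $\eps^{-1}\log^2n$ is absorbed because $m\ge n$.

For the lower bound, put $r=\lfloor m/(2n)\rfloor$ and $\delta'=2\delta/r$. Since $m/n\ge m^{\gamma/(1+\gamma)}$, we have $\log(1/\delta')=\Omega(\log(m/\delta))$. Also $\log(1/\delta')\le\log(m/\delta)$, and $\delta'\le2^{-10}$ for large $n$. So Lemma~\ref{lem:confidence} applies to $\delta'$.

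Feed the algorithm $r$ independent rounds, each a string $\sigma\tau$ drawn from $\mathcal D_{\delta'}$. The window at the end of a round lies inside that round. Fix the coins so that all $r$ answers at these times are correct with probability at least $1-\delta$.

Let $e_j$ be the probability of an error in round $j$, conditioned on no error in the earlier rounds. Then $\prod_j(1-e_j)\ge1-\delta$, and so $\sum_je_j\le-\ln(1-\delta)\le2\delta$. Choose $j$ with $e_j\le\delta'$. By averaging, we can fix the first $j-1$ rounds so that the error probability in round $j$ is at most $\delta'$.

Round $j$ is independent of the earlier rounds, so it still has distribution $\mathcal D_{\delta'}$. Alice and Bob both know the time and the memory state at its start. They obtain a protocol for Lemma~\ref{lem:confidence} whose message is one memory state.
\end{proof}

\section{Counting cells with short pointers}\label{sec:cells}

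It remains to prove Lemma~\ref{lem:cells}. For a given query, let $u_1,\ldots,u_A$ be the cells that arrive during the window, ordered by their last arrivals, oldest first. This sequence depends only on the input and the query.

We begin with a deterministic structure that serves a single depth. Its merging rule is similar to that of exponential histograms \cite{DGIM02}.

\begin{lemma}\label{lem:blocks}
Let $V\subseteq[B]$ and $\theta\ge1$. Given access to $V$, there is a deterministic data structure using
\[
\Oh\big(|V|\log(2+|V|/\theta)+(1+|V|/\theta)\log N\big)
\]
bits that, on a query, identifies a set $R\subseteq V$ with the following property. For some $r\in\{0,\ldots,A\}$,
\[
R=V\cap\{u_{r+1},\ldots,u_A\}
\qquad\text{and}\qquad
|V\cap\{u_1,\ldots,u_r\}|\le\theta.
\]
\end{lemma}

\begin{proof}
We partition the sequence of all arrivals so far into consecutive blocks. The \emph{load} of a block is the number of cells of $V$ whose last arrival lies in it. For each block we store the capped age of its first arrival. For each cell of $V$ we store the index of the block containing its last arrival, or a null value if it has not arrived.

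A new arrival forms a new block. If its cell is in $V$, we redirect the pointer of that cell. Then, as long as two consecutive blocks have total load at most $\theta$, we merge them, keep the older age, and renumber the pointers. Loads can be recomputed by scanning the pointers, so $\Oh(\log N)$ bits of workspace suffice.

Every load is at most $\theta$. Indeed, a new block has load at most $1$, an arrival cannot increase the load of an older block, and merges respect the bound. After each arrival is processed, any two consecutive blocks have total load greater than $\theta$. So there are never more than $2|V|/\theta+2$ blocks, which gives the space bound.

On a query, let $R$ consist of the cells of $V$ that point to a block whose first arrival is in the window. These blocks form a suffix of the arrival sequence. Let $r$ be the number of cells $u_i$ whose last arrival precedes this suffix. Then $R$ has the stated form. The last arrivals of $u_1,\ldots,u_r$ are in the window, but they belong to a block that starts before the window. There is at most one such block, and its load is at most $\theta$.
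\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Let $V_0=[B]$. For $d=1,\ldots,D$, form $V_d$ by keeping each cell of $V_{d-1}$ independently with probability $\frac12$. For $0\le d\le D$ put
\[
m_d=4^{-d}B/16,\qquad\theta_d=2^{-d}m_d/2.
\]
For large $C_0$ we have $B\ge32\cdot16^D$, so every $m_d$ is an integer and every $\theta_d$ is at least $1$. At each depth $d$ we run the structure of Lemma~\ref{lem:blocks} with $V_d$ and $\theta_d$.

If initialization finds that $|V_d|>2^{1-d}B$ for some $d$, we say that it \emph{overflows}. In that case we keep only depth $0$ and always return $\hat A=0$.

\emph{Space.} Each $V_d$ is stored as a bit mask over $V_{d-1}$, for a total of $\Oh(B)$ bits. Without overflow, $|V_d|/\theta_d\le64\cdot4^d$. The structures therefore take
\[
\sum_{d=0}^D\Oh\big((d+1)2^{-d}B+4^d\log N\big)=\Oh(B+\alpha^{-1}\log N)
\]
bits.

\emph{The estimates.} Let $R_d$ and $r_d$ be the set and the index from Lemma~\ref{lem:blocks} at depth $d$. We return
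\[
\tilde A=|R_0|,
\qquad
\hat A=|R_0|+\sum_{d=1}^D2^d\big(|R_d|-|R_{d-1}\cap V_d|\big).
\]
Both can be computed by scanning the pointers. Since $V_0=[B]$, we have $|R_0|=A-r_0$ and $r_0\le\theta_0=B/32$. This proves the first claim.

For $1\le d\le D$ and $0\le r\le A$, define the random walk
\[
W_d(r)=\sum_{i\le r}\big(2^d\,\one[u_i\in V_d]-1\big).
\]
We have $R_d=V_d\cap\{u_i:i>r_d\}$ and $R_{d-1}\cap V_d=V_d\cap\{u_i:i>r_{d-1}\}$. So, whichever of $r_{d-1}$ and $r_d$ is larger,
\[
2^d\big(|R_d|-|R_{d-1}\cap V_d|\big)=\big(r_{d-1}+W_d(r_{d-1})\big)-\big(r_d+W_d(r_d)\big).
\]
Summing over $d$ gives
\begin{equation}\label{eq:telescope}
\hat A-A=-r_D+\sum_{d=1}^D\big(W_d(r_{d-1})-W_d(r_d)\big).
\end{equation}

\emph{A sufficient event.} Put $\eta_d=(3/4)^d\alpha B/32$. Since $m_D=\alpha B/16$, we have $\eta_d<m_d/2$ for $1\le d\le D$. Suppose that there is no overflow, and that
\begin{equation}\label{eq:good}
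|W_d(r)|\le\eta_d\qquad\text{for all }1\le d\le D\text{ and all }r\le\min(A,m_{d-1}).
\end{equation}

We claim that $r_d<m_d$ for every $d$. For $d=0$ this follows from $r_0\le\theta_0$. Suppose that $d\ge1$ and $r_d\ge m_d$. Then at most $\theta_d$ of the cells $u_1,\ldots,u_{m_d}$ lie in $V_d$. Hence $W_d(m_d)\le2^d\theta_d-m_d=-m_d/2$, which contradicts \eqref{eq:good}.

It follows that \eqref{eq:good} covers every value of a walk that appears in \eqref{eq:telescope}. Therefore
\[
|\hat A-A|\le m_D+2\sum_{d\ge1}\eta_d\le\frac{\alpha B}{16}+\frac{6\alpha B}{32}\le\alpha B.
\]

\emph{Its probability.} Write $y=\alpha^2B\ge C_0\log\delta^{-1}$. The sequence $u_1,\ldots,u_A$ does not depend on the sets $V_d$. So for fixed $d$, the steps of $W_d$ are independent and have mean zero. Each has absolute value at most $2^d$ and variance at most $2^d$.

The first $m_{d-1}$ steps have total variance at most $v_d=2^dm_{d-1}=2^{-d}B/4$, and $2^d\eta_d\le v_d$. By Fact~\ref{fac:freedman}, condition \eqref{eq:good} fails at depth $d$ with probability at most
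\[
2\exp\Big(-\frac{\eta_d^2}{3v_d}\Big)=2\exp\Big(-\frac{(9/8)^d\,y}{768}\Big)\le2\exp\Big(-\frac{d\,y}{6144}\Big).
\]
The mean of $|V_d|$ is $2^{-d}B\ge8^dy$. By Fact~\ref{fac:chernoff}, depth $d$ overflows with probability at most $2e^{-dy/3}$. The total failure probability is thus at most $4\sum_{d\ge1}e^{-dy/6144}$, which is at most $\delta$ when $C_0$ is large enough.
\end{proof}

\appendix
\section{Appendix}

\subsection{Probabilistic inequalities}

\begin{fact}[Chernoff bound]\label{fac:chernoff}
If $X$ is a sum of independent indicators and $0<\beta\le1$, then
\[
\P(|X-\E X|\ge\beta\E X)\le2\exp(-\beta^2\E X/3).
\]
\end{fact}

\begin{fact}[Bounded differences \cite{McD89}]\label{fac:mcd}
Let $X$ be a function of $m$ independent random variables, and suppose that changing one of them changes $X$ by at most $1$. Then for $\eta>0$, each of $\P(X\ge\E X+\eta)$ and $\P(X\le\E X-\eta)$ is at most $\exp(-2\eta^2/m)$.
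\end{fact}

\begin{fact}[{\cite[Lemma 2.3]{BR94}}]\label{fac:br}
Let $q\ge4$ be even, and let $X$ be a sum of $q$-wise independent random variables with values in $[0,1]$. Then for $\eta>0$,
\[
\P(|X-\E X|\ge\eta)\le8\Big(\frac{q\E X+q^2}{\eta^2}\Big)^{q/2}.
\]
\end{fact}

\begin{fact}[Maximal Bernstein inequality \cite{Fre75}]\label{fac:freedman}
Let $X_1,\ldots,X_m$ be independent, with $\E X_i=0$, $|X_i|\le M$ and $\sum_i\E X_i^2\le v$. Then for $\eta>0$,
\[
\P\Big(\max_{r\le m}\Big|\sum_{i\le r}X_i\Big|\ge\eta\Big)\le2\exp\Big(-\frac{\eta^2}{2v+2M\eta/3}\Big).
\]
\end{fact}

\end{document}
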